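\documentclass[11pt, leqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newcommand{\Rc}{\mathcal R}
\newcommand{\Tc}{\mathcal T}
\newcommand{\HR}{\mathcal H_{\mathcal R}}
\newcommand{\Aut}{\operatorname{Aut}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Homogeneous Actions on the Random Graph by Successive Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of a theorem of Fima, Moon and Stalder on faithful and homogeneous actions of free products, possibly amalgamated over a finite group, on the Random Graph. Starting from the empty graph, we alternately add free orbits and identify vertices. The same argument covers their results on HNN extensions and on groups acting on trees, under weaker hypotheses.
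\end{abstract}

\maketitle

\section*{Introduction}

\noindent A graph has \textit{property $(R)$} if, whenever $U\subset F$ are finite sets of vertices, some vertex outside $F$ has $U$ as its set of neighbours in $F$. Up to isomorphism, exactly one countable graph has this property: the \textit{Random Graph} $\Rc$ (see \cite{Cam}). An action $\Gamma\curvearrowright\Rc$ is \textit{homogeneous} if each isomorphism between two finite induced subgraphs is the restriction of an element of $\Gamma$. The countable groups with a faithful and homogeneous action on $\Rc$ form a class denoted by $\HR$. They are the countable groups which embed densely in $\Aut(\Rc)$.

\vspace{0.2cm}

\noindent Macpherson \cite{Mac86} found free groups in $\HR$, and Bhattacharjee and Macpherson \cite{BM05} found a locally finite one. Fima, Moon and Stalder \cite{FMS21} then obtained large families of examples. Our purpose is to give a simpler proof of their main theorem, in the following form. Highly core-free subgroups are defined in Section 1.2.

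\begin{theoA}
Let $\Gamma_1,\Gamma_2$ be countable groups, with $\Gamma_1$ infinite, and let $\Sigma$ be a common finite subgroup. If $\Sigma$ is highly core-free in $\Gamma_1$ and $\Sigma\neq\Gamma_2$, then $\Gamma_1*_\Sigma\Gamma_2\in\HR$. In particular, $\Gamma_1*\Gamma_2\in\HR$ as soon as $\Gamma_2$ is non-trivial.
\end{theoA}

\noindent This contains \cite[Theorem A]{FMS21}, where $\Sigma$ must also be highly core-free in $\Gamma_2$ when $\Gamma_2$ is infinite. Likewise, the next statement is \cite[Theorem B]{FMS21} without its hypothesis on $\theta(\Sigma)$.

\begin{theoB}
If $\Sigma$ is a finite highly core-free subgroup of a countably infinite group $H$, then ${\rm HNN}(H,\Sigma,\theta)\in\HR$ for every embedding $\theta\,:\,\Sigma\rightarrow H$.
\end{theoB}

\noindent Both are special cases of a single result, which also contains \cite[Corollary C]{FMS21}. Stabilizers are denoted by subscripts.

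\begin{theoC}
Let a countable group $\Gamma$ act on a tree, without inversion and with finite edge stabilizers. Suppose that there is an edge $e$, with endpoints $v$ and $v'$, such that $\Gamma_v$ is infinite, $\Gamma_e$ is highly core-free in $\Gamma_v$ and $\Gamma_e\neq\Gamma_{v'}$. Then $\Gamma\in\HR$.
\end{theoC}

\noindent The proof in \cite{FMS21} first builds an auxiliary action on $\Rc$ through a tower of parametrized extensions, along which several freeness and separation properties have to be carried. It then establishes an equivariant back-and-forth theorem and twists the auxiliary action by a Baire generic automorphism. This takes one density argument for faithfulness and, for homogeneity, one for infinite $\Gamma_2$ and one for finite $\Gamma_2$. HNN extensions need two more. The only other proof we know, due to Fima, Le Ma\^itre, Melleray and Moon \cite{FLMM}, follows the same plan for bounded Urysohn spaces and allows infinite edge groups.

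\vspace{0.2cm}

\noindent We use no auxiliary action on $\Rc$, no equivariant back-and-forth and no Baire category. To make a group element $g$ act as a given partial isomorphism $\varphi$, we identify $gx$ with $\varphi(x)$. The identifications that follow are described by words in one variable. If distinct words take distinct values at $g$, then the two ends of an edge are always moved by the same word, and so a prescribed finite subgraph survives in the quotient (Lemma \ref{LemQuotient}). Such a $g$ exists as long as the vertex stabilizers are small in a suitable sense (Lemma \ref{LemFree}). In a free product, a set is small when its normal forms use finitely many letters, and $g$ is a word of length three which begins and ends with new letters. Property $(R)$ and faithfulness both come from adding free orbits. We do not address the genericity results of \cite{FMS21}, such as its Theorem D on free groups.

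\vspace{0.2cm}

\noindent Successive quotients are a known way to produce highly transitive actions on \textit{sets}. Hull and Osin \cite[Section 3]{HO16} use them, and attribute the construction to \cite{BO10} and \cite{Ch12}. From their work we take the idea of keeping the stabilizers small during the induction, and that of computing in $\Gamma*\langle t\rangle$. Our notion of smallness is an elementary substitute for theirs. Evaluating words at partial isomorphisms is also a standard device, see \cite{HL00}. What we add is the control of edges in the quotient.

\vspace{0.2cm}

\noindent Section 1 fixes the terminology. Section 2 gives a criterion for a group to be in $\HR$. In Section 3 we check it for groups acting on trees and deduce Theorems A, B and C.

\section{Preliminaries}

\subsection{Graphs}

Graphs are undirected, without loops or multiple edges. We use the same letter for a graph and for its vertex set, and we write $\sim$ for adjacency. Subsets carry the induced graph structure. A \textit{morphism} is a map preserving adjacency, and an \textit{embedding} is an injective map preserving both adjacency and non-adjacency. A \textit{partial isomorphism} of $X$ is an isomorphism $\varphi\,:\,d(\varphi)\rightarrow r(\varphi)$ between subsets of $X$. A \textit{$\Gamma$-graph} is a graph on which the group $\Gamma$ acts by automorphisms.

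\subsection{Highly core-free subgroups}

Let $\Sigma<H$ be a subgroup. For a non-empty set $A\subset H$, put ${\rm Core}_A(\Sigma)=\bigcap_{a\in A}a^{-1}\Sigma a$. Following \cite{FMS15, FMS21}, we call $\Sigma$ \textit{highly core-free} in $H$ if, whenever $F\subset H$ is finite and $H\setminus\Sigma F$ is covered by non-empty sets $A_1,\dots,A_n\subset H$ with $n\geq 1$, one of the groups ${\rm Core}_{A_k}(\Sigma)$ is trivial. The trivial subgroup is an example. We need only the following consequence of the definition.

\begin{lemma}\label{LemHCF}
Let $\Sigma$ be highly core-free in an infinite group $H$ and let $K\subset H\setminus\{1\}$ be finite. Then $K\cap a\Sigma a^{-1}=\emptyset$ for infinitely many $a\in H$.
\end{lemma}

\begin{proof}
Otherwise the sets $A_k=\{a\in H\,:\,k\in a^{-1}\Sigma a\}$, for $k\in K$, cover the complement of a finite set. As $H$ is infinite, they are not all empty. The non-empty ones contradict the definition, because $1\neq k\in{\rm Core}_{A_k}(\Sigma)$.
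\end{proof}

\subsection{Words and small sets}

A \textit{word} over a group $\Gamma$ is a formal expression
$$w=s_0t^{\epsilon_1}s_1\cdots t^{\epsilon_n}s_n,\qquad n\geq 0,\quad \epsilon_k=\pm1,$$
with \textit{coefficients} $s_k\in\Gamma$. Words are concatenated and inverted in the obvious way. Replacing a subword $st^{\epsilon}1t^{-\epsilon}s'$ by the coefficient $ss'$ is a \textit{cancellation}, and a word is \textit{reduced} if no cancellation is possible. Thus the reduced words are the normal forms of $\Gamma*\langle t\rangle$. For $g\in\Gamma$, substituting $g$ for $t$ gives an element $w(g)\in\Gamma$. For $S\subset\Gamma$, let $W(S)$ be the set of reduced words with all coefficients in $S$.

\begin{definition}
A group $\Gamma$ has \textit{property $(S)$} if it has a family of subsets, called \textit{small}, such that:
\begin{itemize}
\item[(S1)] finite sets are small and, if $S$ and $S'$ are small, so are $S\cup S'$, $SS'$, $S^{-1}$ and all subsets of $S$;
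\item[(S2)] for every small set $S$ there is $g\in\Gamma$ such that $\{w(g)\,:\,w\in W(S),\ w\neq 1\}$ is small and does not contain $1$.
\end{itemize}
\end{definition}

\begin{remark}\label{RmkInj}
If $S$ is small and $1\in S=S^{-1}$, there is $g\in\Gamma$ such that $w\mapsto w(g)$ is injective on $W(S)$, with small image. Indeed, let $w\neq w'$ be in $W(S)$. Cancellations in $w^{-1}w'$ occur only at the junction, and leave there one coefficient belonging to $S^2$. So the reduced form of $w^{-1}w'$ lies in $W(S^2)\setminus\{1\}$, and it suffices to apply (S2) to $S^2$.
\end{remark}

\section{Homogeneous actions on the Random Graph}

\noindent This section is devoted to the following criterion.

\begin{theorem}\label{ThmCriterion}
Every countably infinite group $\Gamma$ with property $(S)$ is in $\HR$.
\end{theorem}

\noindent Call a $\Gamma$-graph \textit{tame} if it has finitely many orbits of vertices and of edges, and all its vertex stabilizers are small.

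\begin{lemma}\label{LemQuotient}
Let $X$ be a tame $\Gamma$-graph, $F\subset X$ a finite set and $\varphi$ a partial isomorphism of $F$. There are a tame $\Gamma$-graph $Y$, an equivariant morphism $q\,:\,X\rightarrow Y$ and $g\in\Gamma$ such that $q\vert_F$ is an embedding and $gq(x)=q(\varphi(x))$ for all $x\in d(\varphi)$.
\end{lemma}

\begin{proof}
Enlarging $F$, we may assume that it contains a translate of each vertex and of each edge. The set $S=\{1\}\cup\{s\in\Gamma\,:\,sF\cap F\neq\emptyset\}$ is symmetric. It is small, since for $x,y\in F$ the set $\{s\,:\,sx=y\}$ is empty or a coset of $\Gamma_x$. Choose $g$ as in Remark \ref{RmkInj}.

\vspace{0.2cm}

\noindent Substituting $\varphi$ for $t$ in a word $w$, and composing the resulting partial maps, gives a partial isomorphism $w(\varphi)$ of $X$, possibly empty. For $x,y\in X$, put
$$x\equiv y\quad\Longleftrightarrow\quad\text{some word }w\text{ satisfies }w(g)=1\text{ and }w(\varphi)x=y.$$
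The words with $w(g)=1$ include $1$ and are closed under concatenation, inversion and conjugation by $\Gamma$. Hence $\equiv$ is an invariant equivalence relation. Let $q\,:\,X\rightarrow Y$ be the quotient map, and declare two classes adjacent if they contain adjacent vertices. The word $tg^{-1}$ shows that $gx\equiv\varphi(x)$ for all $x\in d(\varphi)$.

\vspace{0.2cm}

\noindent\textbf{Claim.} \textit{If $x,y\in F$ and $\gamma x\equiv y$, then $\gamma=w_\gamma(g)$ for a unique $w_\gamma\in W(S)$, and $w_\gamma(\varphi)x=y$.}

\vspace{0.2cm}

\noindent\textit{Proof of the Claim.} Take a word witnessing $\gamma x\equiv y$ and multiply it on the right by $\gamma$. We get a word $w$ with $w(g)=\gamma$ and $w(\varphi)x=y$. A cancellation preserves $w(g)$ and extends $w(\varphi)$, so we may take $w$ reduced. Since $F$ contains $x$, $y$, $d(\varphi)$ and $r(\varphi)$, each coefficient of $w$ sends a point of $F$ to a point of $F$ during the computation of $w(\varphi)x$. Thus $w\in W(S)$. Uniqueness holds by the choice of $g$.

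\vspace{0.2cm}

\noindent\textit{End of the proof of the Lemma.} Let $x,y\in F$. If $q(x)=q(y)$, the Claim with $\gamma=1$ gives $x=y$, because $w_1=1$. If $q(x)\sim q(y)$, there are $u\sim u'$ in $F$ and $\gamma\in\Gamma$ with $\gamma u\equiv x$ and $\gamma u'\equiv y$. By the Claim, the same partial isomorphism $w_\gamma(\varphi)$ sends $u$ to $x$ and $u'$ to $y$, so $x\sim y$. As $q(F)$ meets every orbit, the case $x=y$ shows that $Y$ has no loops. Hence $Y$ is a $\Gamma$-graph and $q\vert_F$ is an embedding.

\vspace{0.2cm}

\noindent Finally, the Claim shows that the stabilizer of $q(x)$ lies in the small set $\{w(g)\,:\,w\in W(S)\}$. Every vertex stabilizer of $Y$ is conjugate to one of these, and $q$ is onto on vertices and on edges. So $Y$ is tame.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{ThmCriterion}]
List $\Gamma=\{\gamma_0=1,\gamma_1,\dots\}$. We construct tame $\Gamma$-graphs $X_n$, finite sets $F_n\subset X_n$ and equivariant morphisms $X_n\rightarrow X_{n+1}$ which embed $F_n$ in $F_{n+1}$. Start with $X_0=F_0=\emptyset$. Step $n$ consists of two operations.
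\begin{enumerate}
\item For each $U\subset F_n$, add to $X_n$ a new free orbit $\Gamma z_U$, and join $\gamma z_U$ to $\gamma u$ for all $\gamma\in\Gamma$ and $u\in U$. The graph remains tame, and the set of neighbours of $z_U$ is $U$. Put
$$F_{n+1}=\{\gamma_0,\dots,\gamma_n\}\cdot\big(F_n\cup\{z_U\,:\,U\subset F_n\}\big).$$
\item Apply Lemma \ref{LemQuotient} in turn to each of the finitely many partial isomorphisms of $F_{n+1}$, identifying $F_{n+1}$ with its image each time. Call the result $X_{n+1}$.
\end{enumerate}
Consider the countable graph $F_\infty=\bigcup_nF_n$. For $x\in F_n$ and $k\leq n$, the vertex $\gamma_kx$ of $X_{n+1}$ lies in $F_{n+1}$ and, by equivariance, computing it in a later $X_l$ gives the same result. This defines an action of $\Gamma$ on $F_\infty$ by automorphisms, since any given instance of $(\gamma\gamma')x=\gamma(\gamma'x)$ or of $x\sim y\Leftrightarrow\gamma x\sim\gamma y$ can be read in a single $X_l$.

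\vspace{0.2cm}

\noindent The vertices $z_U$ show that $F_\infty$ has property $(R)$, so $F_\infty\simeq\Rc$. The action is homogeneous by (2). It is faithful because, if $\gamma_n\neq 1$, the vertices $z_\emptyset$ and $\gamma_nz_\emptyset$ created at step $n$ are distinct elements of $F_{n+1}$.
\end{proof}

\section{Actions of groups acting on trees on the Random Graph}

\noindent Let $\Gamma\curvearrowright\Tc$ be an action on a tree, with $e$, $v$ and $v'$ as in Theorem C.

\begin{theorem}\label{ThmTree}
The group $\Gamma$ has property $(S)$.
\end{theorem}

\noindent Let $m$ be the midpoint of $e$. A \textit{turn} is an unordered pair of distinct edges with a common endpoint. For $\gamma\in\Gamma$, the geodesic $[m,\gamma m]$ runs through successive edges $e=e_0,\dots,e_l=\gamma e$, and we call the pairs $\{e_{k-1},e_k\}$ the \textit{turns of $\gamma$}. We declare $S\subset\Gamma$ \textit{small} if the turns of its elements lie in finitely many $\Gamma$-orbits. Since edge stabilizers are finite,
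\begin{equation}\label{EqFinite}
\text{a given edge belongs to only finitely many turns of a given orbit.}
\end{equation}
We check the two conditions in two lemmas.

\begin{lemma}\label{LemSmall}
The small sets satisfy {\rm (S1)}.
\end{lemma}

\begin{proof}
Finite sets, subsets and unions are clear, and so are inverses since $[m,\gamma^{-1}m]=\gamma^{-1}[\gamma m,m]$. Let $\Theta$ be a finite union of orbits of turns which contains the turns of all elements of $S\cup S'$, and let $s\in S$, $s'\in S'$. The points $m$, $sm$, $ss'm$ span a possibly degenerate tripod, whose sides $[m,sm]$ and $s[m,s'm]$ have all their turns in $\Theta$. Hence a turn of the third side $[m,ss'm]$ either belongs to $\Theta$ or occurs at the centre of the tripod. In the second case it has the form $\{f,f''\}$ with $\{f,f'\},\{f',f''\}\in\Theta$. Up to translation there are finitely many choices for $(f,f')$, and by \eqref{EqFinite} each leaves finitely many choices for $f''$. So $SS'$ is small.
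\end{proof}

\begin{lemma}\label{LemFree}
The small sets satisfy {\rm (S2)}.
\end{lemma}

\begin{proof}
Let $S$ be small. We may enlarge it so that $1\in S=S^{-1}$. Let $P$ be the set of $p\in\Gamma$ such that $[m,pm]$ begins with the half-edge $[m,v]$ and ends with the half-edge $p[v,m]$.

\vspace{0.2cm}

\noindent\textbf{Claim.} \textit{There are $a_0,a_1,a_2\in\Gamma_v$ such that $a_i^{-1}sa_j\in P$ for all $s\in S$ and all $i,j$, except when both $s=1$ and $i=j$.}

\vspace{0.2cm}

\noindent\textit{Proof of the Claim.} Let $E$ be the set of edges at $v$ which occur in a sequence $e_0,\dots,e_l$ associated with an element of $S$. Such an edge is $e_0=e$ or $e_1$, so $E$ is finite by \eqref{EqFinite}. The symmetric set $K=S\cap\Gamma_v$ is finite too, since $Ke\subset E$ and $\Gamma_e$ is finite. By Lemma \ref{LemHCF}, infinitely many edges $ae$ with $a\in\Gamma_v$ are moved by every element of $K\setminus\{1\}$. Among them choose $a_0e,a_1e,a_2e$ one after the other, outside $E$ and with $a_ie\notin Ka_je$ for $i\neq j$.

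\vspace{0.2cm}

\noindent We must show that the path going from $a_im$ to $v$, then to $sv$, then to $sa_jm$ does not backtrack. If $s\in K$, this holds because $a_ie\neq sa_je$, apart from the excluded case. If $s\notin K$, the first edge of $[v,sv]$ lies in $E$. The same remark for $s^{-1}$ shows that its last edge lies in $sE$. Since $a_ie\notin E$ and $sa_je\notin sE$, there is again no backtracking.

\vspace{0.2cm}

\noindent\textit{End of the proof of the Lemma.} Pick $h\in\Gamma_{v'}\setminus\Gamma_e$ and put
$$g=a_1ha_2^{-1}.$$
Let $w=s_0t^{\epsilon_1}\cdots t^{\epsilon_n}s_n\in W(S)\setminus\{1\}$. If $n=0$, then $w(g)\in S\setminus\{1\}$. If $n\geq 1$, expanding gives
\begin{equation}\label{EqProduct}
a_0^{-1}w(g)a_0=p_0h^{\epsilon_1}p_1\cdots h^{\epsilon_n}p_n,
\end{equation}
where each $p_k$ has the form $a_i^{-1}s_ka_j$. The equality $i=j$ occurs only when $0<k<n$ and $\epsilon_k=-\epsilon_{k+1}$, and then $s_k\neq 1$ because $w$ is reduced. By the Claim, every $p_k$ is in $P$.

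\vspace{0.2cm}

\noindent Write $x_1,\dots,x_{2n+1}$ for the factors on the right of \eqref{EqProduct}, and concatenate the segments $x_1\cdots x_{k-1}[m,x_km]$. Note that $[m,h^{\pm1}m]$ consists of the half-edges $[m,v']$ and $h^{\pm1}[v',m]$. So at each junction point $\gamma m$, the segment coming from $P$ uses the half-edge $\gamma[m,v]$, while the segment coming from $h^{\pm1}$ uses $\gamma[m,v']$. The concatenation is therefore a geodesic of positive length, and $w(g)\neq 1$.

\vspace{0.2cm}

\noindent Moreover, the junctions are midpoints of edges, so each turn of this geodesic is a translate of a turn of some $x_k$. All the $x_k$ lie in the small set $\{h^{\pm1}\}\cup\bigcup_{i,j}a_i^{-1}Sa_j$, which does not depend on $w$. Hence the elements \eqref{EqProduct} form a small set and, by Lemma \ref{LemSmall}, so do the elements $w(g)$.
\end{proof}

\noindent Lemmas \ref{LemSmall} and \ref{LemFree} prove Theorem \ref{ThmTree}.

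\begin{proof}[Proof of Theorems A, B and C]
Theorem C is the combination of Theorems \ref{ThmTree} and \ref{ThmCriterion}. By Bass--Serre theory \cite{Se80}, each of the groups $\Gamma_1*_\Sigma\Gamma_2$ and ${\rm HNN}(H,\Sigma,\theta)$ acts without inversion on a tree with one orbit of edges, and some edge has stabilizer $\Sigma$. The endpoints of this edge have stabilizers $\Gamma_1$ and $\Gamma_2$ in the first case, and $H$ and a conjugate of $H$ in the second. So Theorem C gives Theorems A and B. Free products are the case $\Sigma=\{1\}$.
\end{proof}

\end{document}
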